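# Białynicki-Birula divisors and the second cohomology of a regular semisimple Hessenberg variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Hong, and Lee decomposed the second cohomology of a regular semisimple Hessenberg variety of type $A$ into permutation modules generated by Białynicki-Birula classes and their symmetrizations. We give a short proof of their theorem. A bound on the vanishing order of a determinant shows that the Białynicki-Birula divisors are dual to certain evaluations at fixed points. This gives a closed formula for each divisor class, from which the decomposition can be read off.

## 1. Introduction

Hessenberg varieties, introduced by De Mari, Procesi, and Shayman [DPS], connect the geometry of flag varieties with symmetric functions. Let $n\ge2$, let $S$ be a diagonal $n\times n$ matrix with distinct eigenvalues, and let $h\colon[n]\to[n]$ be weakly increasing. As in [CHL2], we assume that $h(i)\ge i+1$ for $i<n$. The *regular semisimple Hessenberg variety* is
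$$X=\operatorname{Hess}(S,h)=\{V_\bullet\in F\ell(\mathbb C^n)\mid SV_i\subset V_{h(i)}\text{ for all }i\}.$$

The group $\mathfrak S_n$ acts on $H^*(X)=H^*(X;\mathbb C)$ by Tymoczko's *dot action* [Ty]. By [BC, GP], the chromatic quasisymmetric function attached to $h$ is $e$-positive exactly when each $H^{2k}(X)$ is a direct sum of *permutation modules* $M^\alpha=\operatorname{Ind}_{\mathfrak S_\alpha}^{\mathfrak S_n}1$, where $\mathfrak S_\alpha$ is a Young subgroup.

Cho, Hong, and Lee proposed a geometric source for these modules. An *$h$-inversion* of $w\in\mathfrak S_n$ is a pair $p<q\le h(p)$ with $w(p)>w(q)$, and $\ell_h(w)$ is the number of such pairs. Let $\sigma_{w,h}\in H^{2\ell_h(w)}(X)$ be the Białynicki-Birula (BB) class of $w$, let $M(\sigma)$ be the module generated by a class $\sigma$, and put
$$\mathcal G_h^k=\{w\mid \ell_h(w)=k,\ \ w^{-1}(j+1)\le h(w^{-1}(j))\text{ for all }j\in[n-1]\}.$$

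**Conjecture 1.1** ([CHL2]). *There are classes $\widehat\sigma_{w,h}\in M(\sigma_{w,h})$, for $w\in\mathcal G_h^k$, that generate permutation modules with direct sum $H^{2k}(X)$.*

This is known for permutohedral varieties [CHL1], for lollipop graphs [CP], and for $k=1$ [CHL2]. We reprove the last result, with the same generators. Put
$$T=\{1\}\cup\{2\le i\le n-1\mid h(i-1)>i\},\qquad
\alpha^i=\begin{cases}(n)&\text{if } i\in T,\\ (1,n-1)&\text{if } i\notin T,\ i+1\in T,\\ (n-i,i)&\text{if } i\notin T,\ i+1\notin T.\end{cases}$$

**Main Theorem** ([CHL2, Theorems B and 6.4]). *The set $\mathcal G_h^1$ consists of $n-1$ permutations $w^{[1]},\dots,w^{[n-1]}$, where $w^{[i]}$ has its only descent at $i$. Define*
$$\widehat\sigma_{i,h}=\sum_{v\in\mathfrak S_n}v\cdot\sigma_{w^{[i]},h}\quad(i\in T),\qquad \widehat\sigma_{i,h}=\sigma_{w^{[i]},h}\quad(i\notin T).$$
*Then*

1. $M(\widehat\sigma_{i,h})\cong M^{\alpha^i}$;
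2. $\operatorname{Stab}(\widehat\sigma_{i,h})=\mathfrak S_{\alpha^i}$;
3. $H^2(X)=\bigoplus_{i=1}^{n-1}M(\widehat\sigma_{i,h})$.

In [CHL2, Theorem 6.1] the third composition is written $(i,n-i)$. This gives the same module, but (2) requires the order used here, as in [CHL2, Corollary 6.9].

The original proof rests on a formula for the action of simple reflections on BB classes [CHL1, Theorem B], and on a count of generators that uses [BC]. It then computes the correction terms in that formula, the stabilizers, and the second Betti number, and ends with an induction over $T$. We need none of these steps. We compute the BB classes themselves (Theorem 4.4), in a model where $\mathfrak S_n$ simply permutes subsets of $[n]$.

The isomorphism type of $H^2(X)$ was first found by Chow; see [CHL2, Theorem 6.1]. Ayzenberg, Masuda, and Sato [AMS] derived it from GKM theory by induction on $n$. They use other generators and leave open how these relate to BB classes, so their argument does not give the Main Theorem. The classes in our Lemma 4.3 are linear combinations of theirs, written in the usual notation for toric divisors on the permutohedral variety. Our blocks are those of the block-cut decomposition used by Lesnevich [L]. When there is a single block, Ghosh and Saha [GS] identify the BB divisors with restricted Schubert divisors. The new step here is the duality in Proposition 4.1.

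Section 2 lists the standard facts that we use. Section 3 indexes the BB divisors, Section 4 computes their classes, and Section 5 proves the Main Theorem. Section 6 contains remarks that the proof does not need.

## 2. Preliminaries

### 2.1. Hessenberg varieties

The diagonal torus $\mathbb T$ acts on $X$. Let $t_k$ be the weight of the basis vector $e_k$. We write $w[p]=\{w(1),\dots,w(p)\}$, we let $s_{p,q}$ be the transposition of $p$ and $q$, and we put $s_k=s_{k,k+1}$.

**Proposition 2.1** ([BB, DPS]).

1. *The variety $X$ is smooth and projective. Its fixed points are the flags $V_p=\langle e_k\mid k\in w[p]\rangle$ for $w\in\mathfrak S_n$. The tangent weights at $w$ are $t_{w(q)}-t_{w(p)}$ for $p<q\le h(p)$.*
2. *Let $\Omega^\circ_{w,h}$ be the intersection of $X$ with the orbit of $w$ under the lower triangular group. These sets are affine cells that partition $X$, and the cell of the identity is open. The normal weights of $\Omega^\circ_{w,h}$ at $w$ are the tangent weights indexed by the $h$-inversions of $w$.*

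**Theorem 2.2** ([GKM, Ty]). *Restriction to the fixed points identifies $H^2_{\mathbb T}(X)$ with the space of maps $f$ from $\mathfrak S_n$ to linear forms in $t_1,\dots,t_n$ such that*
$$f(ws_{p,q})\equiv f(w)\pmod{t_{w(q)}-t_{w(p)}}\qquad\text{for all $w$ and all }p<q\le h(p).$$
*The space $H^2(X)$ is the quotient by the constant maps.*

### 2.2. BB classes and the dot action

The closure of $\Omega^\circ_{w,h}$ has an equivariant class $\sigma^{\mathbb T}_{w,h}$, whose image in $H^*(X)$ is $\sigma_{w,h}$. Since the cells pave $X$, these images form a basis of $H^*(X)$. The dot action is induced by $(v\cdot f)(w)=v\bigl(f(v^{-1}w)\bigr)$, where $v(t_k)=t_{v(k)}$.

If $D$ is a $\mathbb T$-stable effective divisor, the value $[D](w)$ of its equivariant class is the weight of the fiber of $\mathcal O(D)$ at $w$. It is zero if $w\notin D$, and it is the normal weight if $w$ is a smooth point of $D$. In all cases,
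$$[D](w)\text{ is a nonnegative integer combination of the tangent weights at }w.\tag{2.1}$$
Indeed, the lowest-degree term of a local equation of $D$ is a nonzero polynomial on the tangent space, and it has weight $-[D](w)$.

## 3. Module generators

**Definition 3.1.** Divide $[n-1]$ into intervals, called *blocks*, by putting $p$ and $p+1$ in the same block exactly when $h(p)\ge p+2$. Let $A\subset[n]$ have size $i\in[n-1]$, and let $I=[a,b]$ be the block of $i$. We call $A$ *divisorial* if $A\ne[i]$ and
$$i>a\ \Rightarrow\ [i-1]\subset A,\qquad\qquad i<b\ \Rightarrow\ A\subset[i+1].\tag{3.1}$$
Let $w_A$ be the permutation that lists $A$ in increasing order and then its complement in increasing order.

Note that $i\notin T$ exactly when $i$ is the least element of a block other than the first.

The table lists the divisorial sets of size $i$ and singles out one of them, $A_i$. Its last column will be used in Section 4. Here $\chi(P)$ is $1$ if $P$ holds and $0$ otherwise.

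| Case | Divisorial sets $A$ | $A_i$ | $m_A(C)$ for $\lvert C\rvert\in I$ |
|---|---|---|---|
| 1. $a=i=b$ | all $A\neq[i]$ | $\{n-i+1,\dots,n\}$ | $\chi(C=A)$ |
| 2. $a=i<b$ | $[i+1]\setminus\{k\}$, $k\le i$ | $[i+1]\setminus\{1\}$ | $\chi(k\notin C)$ |
| 3. $a<i=b$ | $[i-1]\cup\{k\}$, $k>i$ | $[i-1]\cup\{n\}$ | $\chi(k\in C)$ |
| 4. $a<i<b$ | $[i-1]\cup\{i+1\}$ | $[i-1]\cup\{i+1\}$ | $\min(i,\lvert C\rvert)-\lvert C\cap[i]\rvert$ |

**Lemma 3.2.** *The map $A\mapsto w_A$ is a bijection from the divisorial sets to $\{w\mid\ell_h(w)=1\}$. Moreover, $\mathcal G^1_h$ consists of the permutations $w^{[i]}:=w_{A_i}$ for $i\in[n-1]$.*

*Proof.* Every descent gives an $h$-inversion. So if $\ell_h(w)=1$, then $w$ has a single descent $i$, and $w=w_A$ with $A=w[i]\ne[i]$.

Consider any such $w_A$. If $(p,q)$ is an $h$-inversion, then $p\le i<q$, and every $(p',q')$ with $p\le p'\le i<q'\le q$ is also an $h$-inversion. Hence $\ell_h(w_A)=1$ exactly when neither $(i-1,i+1)$ nor $(i,i+2)$ is an $h$-inversion. This is (3.1), because $w_A(i-1)<w_A(i+1)$ means $[i-1]\subset A$, and $w_A(i)<w_A(i+2)$ means $A\subset[i+1]$.

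Now let $A$ be divisorial. The inequality $w_A^{-1}(j+1)\le h(w_A^{-1}(j))$ can fail only if $j\in A$ and $j+1\notin A$. In that case $w_{s_jA}=s_jw_A$ has the inversions of $w_A$ and one more. The inequality fails exactly when the new inversion is not an $h$-inversion, that is, when $s_jA$ is divisorial. So $w_A\in\mathcal G_h^1$ exactly when no element of $A$ can be raised by one to give a divisorial set. By the table, this means $A=A_i$. ∎

**Example 3.3.** For $h=(2,3,5,6,6,6)$ the blocks are $\{1\}$, $\{2\}$, $\{3,4,5\}$, and $T=\{1,4,5\}$. The permutations $w^{[i]}$ are $612345$, $561234$, $234156$, $123546$, $123465$.

## 4. Formulas for the generators

For a divisorial set $A$, let $D_A$ be the closure of $\Omega^\circ_{w_A,h}$, so that $[D_A]=\sigma^{\mathbb T}_{w_A,h}$. By Lemma 3.2, the $D_A$ are exactly the prime divisors in the complement of the open cell.

For a divisorial set $C$ and $f\in H^2_{\mathbb T}(X)$, define
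$$\mu_C(f)=\text{the value of the linear form }f(w_C)\text{ at }t_k=\chi(k\notin C).$$

**Proposition 4.1.** *For divisorial sets $A$ and $C$, we have $\mu_C([D_A])=\chi(A=C)$.*

*Proof.* The substitution sends a tangent weight $t_{w_C(q)}-t_{w_C(p)}$ to $\chi(p\le|C|<q)$. By (2.1), it follows that $\mu_C([D_E])\ge0$ for every divisorial $E$. The divisor $D_C$ is smooth at $w_C$, with normal weight indexed by $(|C|,|C|+1)$. Hence $\mu_C([D_C])=1$.

Suppose that $A\ne C$, and put $j=|A|$. Consider the equivariant map of rank $j$ bundles on $X$
$$\pi\colon V_j\longrightarrow\mathbb C^n/\langle e_{j+1},\dots,e_n\rangle .$$
Lower triangular matrices preserve $\langle e_{j+1},\dots,e_n\rangle$. So along $\Omega^\circ_{w,h}$ the map $\pi$ has constant corank $r(w)=\bigl|[j]\setminus w[j]\bigr|$. In particular, $\det\pi$ has no zero on the open cell, and its divisor has the form $\sum_E c_ED_E$.

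A determinant vanishes along a prime divisor to order at least the generic corank there, by the Smith normal form over the local ring of the divisor. Thus $c_E\ge r(w_E)$ for all $E$. In particular $c_A\ge1$, since $w_A[j]=A\ne[j]$.

The class $f=\sum_Ec_E[D_E]$ is the equivariant Chern class of the line bundle of which $\det\pi$ is an invariant section. Therefore
$$f(w)=\sum_{k\in[j]}t_k-\sum_{k\in w[j]}t_k .$$
This form has $r(w)$ coefficients equal to $1$, and its other coefficients are at most $0$. Consequently
$$r(w_C)\ \ge\ \mu_C(f)\ =\ \sum_Ec_E\,\mu_C([D_E])\ \ge\ r(w_C)+\mu_C([D_A]),$$
which forces $\mu_C([D_A])=0$. ∎

To identify $[D_A]$, we now write down a class on which the $\mu_C$ take the same values. A *set function* is a complex function on the nonempty proper subsets of $[n]$. The group $\mathfrak S_n$ acts on set functions by $(v\cdot m)(C)=m(v^{-1}C)$.

**Definition 4.2.** For a block $I$, let $\mathcal F_I$ be the module of set functions $m$ that vanish when $|C|\notin I$ and that, if $|I|\ge2$, have the form
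$$m(C)=\varphi(|C|)+\sum_{k\in C}g_k\qquad(|C|\in I)\tag{4.1}$$
for some $\varphi\colon I\to\mathbb C$ and $g\in\mathbb C^n$. Put $\mathcal F=\bigoplus_I\mathcal F_I$, and for $m\in\mathcal F$ define
$$\Phi(m)(w)=\sum_{p=1}^{n-1}m(w[p])\,\bigl(t_{w(p+1)}-t_{w(p)}\bigr).$$

**Lemma 4.3.** *The map $\Phi$ is an $\mathfrak S_n$-homomorphism $\mathcal F\to H^2_{\mathbb T}(X)$, and $\mu_C(\Phi(m))=m(C)$ for every divisorial $C$.*

*Proof.* Equivariance and the formula for $\mu_C$ follow directly from the definitions. We check the congruences of Theorem 2.2.

Let $w'=ws_{p,q}$ with $p<q\le h(p)$. The sets $w'[r]$ and $w[r]$ differ only for $p\le r<q$, and these $r$ lie in one block. The number $d=m(w'[r])-m(w[r])$ is the same for all of them. This is trivial if $q=p+1$, and otherwise $d=g_{w(q)}-g_{w(p)}$ by (4.1). Modulo $t_{w(q)}-t_{w(p)}$ we have $t_{w'(r)}\equiv t_{w(r)}$ for every $r$, so
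$$\Phi(m)(w')-\Phi(m)(w)\equiv d\sum_{r=p}^{q-1}\bigl(t_{w(r+1)}-t_{w(r)}\bigr)=d\,\bigl(t_{w(q)}-t_{w(p)}\bigr)\equiv0.\qquad∎$$

Let $A$ be divisorial with $|A|\in I$. The function $m_A$ in the table, extended by zero, lies in $\mathcal F_I$.

**Theorem 4.4.** *For every divisorial set $A$, we have $\sigma^{\mathbb T}_{w_A,h}=\Phi(m_A)$.*

*Proof.* We first check that $m_A(C)=\chi(C=A)$ whenever $C$ is divisorial or an initial segment. Put $i=|A|$ and $p=|C|$; we may assume that $p\in I$. The set $C$ satisfies (3.1) with $p$ in place of $i$.

- If $p>i$, we are in Case 2 or 4. Then $C\supset[p-1]\supset[i]$, so $m_A(C)=0$.
- If $p<i$, we are in Case 3 or 4. Then $C\subset[p+1]\subset[i]$, so $m_A(C)=0$.
- If $p=i$, then $C$ is $[i]$ or a set in the same row of the table as $A$. Among these sets, $m_A$ is $1$ at $A$ and $0$ elsewhere.

Since the BB classes form a basis, we can write $\Phi(m_A)=\lambda+\sum_C\gamma_C[D_C]$ with $\lambda$ a constant map. At the identity every $[D_C]$ vanishes, and so does $\Phi(m_A)$, because $m_A([p])=0$ for all $p$. Hence $\lambda=0$. Applying $\mu_C$ gives $\gamma_C=m_A(C)=\chi(C=A)$, by Proposition 4.1 and Lemma 4.3. ∎

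## 5. Construction of the decomposition

Write $m_i=m_{A_i}$, and let $\overline m_i$ be its average over $\mathfrak S_n$. Let $\mathcal R_I\subset\mathcal F_I$ consist of the functions that depend only on $|C|$.

**Lemma 5.1.** *Let $I=[a,b]$ be a block.*

1. *The functions $\overline m_a,\dots,\overline m_b$ form a basis of $\mathcal R_I$.*
2. *The orbit of $m_a$, together with $\overline m_{a+1},\dots,\overline m_b$, forms a basis of $\mathcal F_I$.*

*Proof.* If $a=b$, the orbit of $m_a$ consists of the indicator functions of the sets of size $a$, and both claims are clear.

Let $a<b$. As functions of $p=|C|\in I$, the averages are
$$\overline m_a=1-\frac pn,\qquad \overline m_b=\frac pn,\qquad \overline m_i=\min(i,p)-\frac{ip}n\quad(a<i<b).$$
The first two are linearly independent. For $a<i<b$, only $\overline m_i$ has a nonzero second difference at $p=i$. So these $|I|$ functions are independent, which proves (1).

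The orbit of $m_a$ consists of the $n$ functions $\chi(k\notin C)$, and its span contains $\overline m_a$. By (1) and (4.1), the $n+|I|-1$ functions in (2) therefore span $\mathcal F_I$. In (4.1), the function $m$ determines $g$ up to a common shift of its entries, so $\dim\mathcal F_I=n+|I|-1$. This proves (2). ∎

*Proof of the Main Theorem.* The description of $\mathcal G_h^1$ is Lemma 3.2. By Theorem 4.4, the map $\mathcal F\to H^2(X)$ induced by $\Phi$ is onto, and it sends $m_i$ to $\sigma_{w^{[i]},h}$.

Comparing coefficients, $\Phi(m)$ is the constant $-\sum_kg_kt_k$ exactly when $\sum_kg_k=0$ and $m(C)=\sum_{k\in C}g_k$ for all $C$. So the kernel is
$$\Lambda=\Bigl\{C\mapsto\sum_{k\in C}g_k\ \Big|\ g_1+\dots+g_n=0\Bigr\}.$$
Each coset of $\Lambda$ contains exactly one function that is constant on singletons. Let $I_1$ be the block containing $1$. An element of $\mathcal F_{I_1}$ is constant on singletons exactly when it lies in $\mathcal R_{I_1}$. Hence $\Phi$ induces an isomorphism of $\mathfrak S_n$-modules
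$$\mathcal R_{I_1}\oplus\bigoplus_{I\ne I_1}\mathcal F_I\ \xrightarrow{\ \cong\ }\ H^2(X).\tag{5.1}$$

Under (5.1), the class $\widehat\sigma_{i,h}$ corresponds to $m_i$ if $i$ is the least element of a block $I\ne I_1$, and to $n!\,\overline m_i$ otherwise. Apply Lemma 5.1(1) to $I_1$ and Lemma 5.1(2) to the other blocks. It follows that the orbits of $\widehat\sigma_{1,h},\dots,\widehat\sigma_{n-1,h}$ are disjoint and together form a basis of $H^2(X)$. This proves (3), and it reduces (1) to (2).

For $i\in T$ the stabilizer is $\mathfrak S_n$. Let $i\notin T$. If $i+1\in T$, we are in Case 2, and $m_i=\chi(1\notin C)$ has stabilizer $\mathfrak S_{(1,n-1)}$. Otherwise we are in Case 1, and $m_i=\chi(C=\{n-i+1,\dots,n\})$ has stabilizer $\mathfrak S_{(n-i,i)}$. This proves (2). ∎

**Example 5.2.** For $h=(2,3,5,6,6,6)$, the three summands in (5.1) are $M^{(6)}$, $M^{(4,2)}$, and $M^{(1,5)}\oplus M^{(6)}\oplus M^{(6)}$. Their total dimension is $24$, which agrees with the number $5+14+3+1+1$ of divisorial sets.

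## 6. Concluding remarks

**Remark 6.1.** Theorem 4.4 gives the comparison left open in [AMS]. The generators there are $x_p(w)=t_{w(p)}$ and, in our notation,
$$\tau_A=-\Phi\bigl(\chi(C=A)\bigr),\qquad y_{j,k}=-\Phi\bigl(\chi(k\in C,\ |C|\le j)\bigr),$$
where $\{|A|\}$ is a block and $j$ is $0$ or the last element of a block. Put $z_k=y_{b,k}-y_{a-1,k}$. In Cases 1 to 4, the class $\sigma^{\mathbb T}_{w_A,h}$ equals, respectively,
$$-\tau_A,\qquad x_{b+1}-x_a+z_k,\qquad -z_k,\qquad \sum_{p=a}^b\min(i,p)(x_{p+1}-x_p)+\sum_{k\le i}z_k .$$

**Remark 6.2.** On the way to the Main Theorem, Cho, Hong, and Lee show that the $\sigma_{w,h}$ with $w\in\mathcal G^k_h$ generate $H^{2k}(X)$ for every $k$ [CHL2, Theorem A]. We did not use this, but it also has a short proof.

Let $\ell_h(u)=k$ and $u\notin\mathcal G_h^k$. Choose $j$ with $u^{-1}(j+1)>h(u^{-1}(j))$. Then $w=s_ju$ lies above $u$ in the Bruhat order, and $\ell_h(w)=k$. The classes $\sigma^{\mathbb T}_{v,h}$ form a $\mathbb C[t_1,\dots,t_n]$-basis of $H^*_{\mathbb T}(X)$, and each is nonzero at $v$ and supported on $\{v'\ge v\}$. By the lifting property, $s_jv\ge w$ implies $v\ge u$. So $s_j\cdot\sigma^{\mathbb T}_{w,h}$ is nonzero at $u$ and supported on $\{v\ge u\}$. Triangularity and equality of degrees give
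$$s_j\cdot\sigma_{w,h}=c\,\sigma_{u,h}+\sum_{v>u}c_v\,\sigma_{v,h}\qquad\text{with }c\ne0.$$
Descending induction on $u$ now proves generation.

That theorem also contains the count $|\mathcal G_h^k|=\dim H^{2k}(X)^{\mathfrak S_n}$, which is deduced there from [BC]. For $k=1$ it follows from the Main Theorem; we do not reprove it for larger $k$.
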